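\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,lmodern}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Ramanujan systems and Liouville's theorem]
{Ramanujan systems for hyperbolic triangles\\ from Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F03, 34A34}
\keywords{Triangle groups, twisted modular forms, Ramanujan systems,
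Rankin--Cohen brackets}

\begin{document}

\begin{abstract}
Bogo and Nikdelan attached a Ramanujan system to each component of a modular
embedding of a triangle group $\Delta(n,m,\infty)$. It has three algebraically
independent holomorphic solutions, two of which generate the twisted modular
forms of pure weight. We give a short proof of this theorem. The differential
equations and the structure of the ring come from two applications of
Liouville's theorem. No hypergeometric equation, Schwarzian derivative, valence
formula or dimension count is used. We also give a direct proof of the companion
result relating such systems to Rankin--Cohen algebras and to $\mathfrak{sl}_2$.
\end{abstract}

\maketitle

\section{Introduction}

The series $P=E_2/12$, $Q=E_4$, $R=E_6$ satisfy Ramanujan's equations
\begin{equation}\label{eq:ram}
DP=P^2-\frac{Q}{144},\qquad DQ=4PQ-\frac R3,\qquad DR=6PR-\frac{Q^2}{2},
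\end{equation}
where $D=q\,d/dq$. They are algebraically independent, and $Q,R$ generate the
modular forms on $\mathrm{SL}_2(\Z)$. These facts have analogues for triangle
groups. The rings of forms of fractional weight were determined by
Milnor~\cite{Mil}, Wolfart~\cite{Wol} and Tsanov~\cite{Tsa}. Differential systems
were derived from the hypergeometric equation or from Halphen's system by
Ohyama~\cite{Ohy}, Maier~\cite{Mai} and, building on~\cite{DGMS}, Ashok, Jatkar
and Raman~\cite{AJR}.

Bogo and Nikdelan~\cite{BN} generalized \eqref{eq:ram} in two directions. The
first is algebraic. A \emph{Ramanujan system of Rankin--Cohen type} (RRC system)
over a field $K$ of characteristic zero is a system
\begin{equation}\label{eq:rrc}
Dt_1=t_1^2+p_1,\qquad Dt_i=w_it_1t_i+p_i\quad(2\le i\le d),
\end{equation}
where $D$ is a derivation of a graded $K$-algebra, $t_i$ has degree $w_i$,
$w_1=2$, and $p_i\in K[t_2,\dots,t_d]$ is homogeneous of degree $w_i+2$. They
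showed that these systems describe exactly the finitely generated canonical
Rankin--Cohen algebras, and characterized the latter by an action of
$\mathfrak{sl}_2$. We reprove this in Section~\ref{sec:rc}
(Theorem~\ref{thm:rc}), including the proposition of Zagier on which their
argument rests.

The second direction is our main subject. It concerns the modular embeddings of
Cohen and Wolfart~\cite{CW} and the twisted modular forms of M\"oller and
Zagier~\cite{MZ}. The complete statement is Theorem~\ref{thm:main}.

\begin{theorem*}[Bogo--Nikdelan]
Let $\phi=\phi_j$ be a component of a modular embedding of $\Delta(n,m,\infty)$,
and let $D=d/d\phi$. There are positive integers $k,r$ with $N=mn-mk-nr>0$ for
which
\begin{equation}\label{eq:sys}
\left\{
\begin{aligned}
DP&=P^2-\Bigl(\frac{N}{2mn}\Bigr)^2Q^{m-2r}R^{n-2k},\\
DQ&=\frac{2n}{N}PQ-\frac1m\,Q^{1-r}R^{n-k},\\
DR&=\frac{2m}{N}PR-\frac1n\,Q^{m-r}R^{1-k}
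\end{aligned}
\right.
\end{equation}
has a solution in algebraically independent functions, holomorphic on $\HH$ and
at $\infty$. The ring of twisted modular forms of pure $j$-th weight is
$\C[Q,R]$.
\end{theorem*}

We know of no earlier proof in the twisted case other than that of~\cite{BN}.
There the first equation is computed from the Schwarzian form of the
hypergeometric equation. The ring is found by proving a twisted valence formula
by contour integration, deducing dimension bounds, and matching them with a count
of monomials.

Section~\ref{sec:tri}, which is independent of Section~\ref{sec:rc}, replaces all
of this by one fact: an invariant function cannot have a pole of order less than
$n$ at an elliptic point of order $n$. Together with Liouville's theorem, it
shows that the two functions
\[
\frac{DP-P^2}{Q^{m-2r}R^{n-2k}}\qquad\text{and}\qquad\frac{Dg/g-wP}{Dt/t}
\]
are constant, where $t$ is the Hauptmodul and $g$ is a form of weight $w$ without
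zeros. The first gives the equation for $P$, and that equation in turn forces $P$
to be holomorphic at the zeros of $\phi'$. The second shows that $g$ is constant,
so that any form can be factored according to its zeros. We also prove the
independence of all three functions; the argument in \cite{BN} is written out for
$Q$ and $R$.

Several ingredients are borrowed. The functions $P,Q,R$, and the logarithmic
differentiation giving the last two equations, are those of~\cite{BN}. Generators
are obtained by extracting roots in \cite{Mil,Tsa} as well. The modularity of
$DP-P^2$ is the classical route to \eqref{eq:ram} (see \cite[\S5]{Z08}), and
\cite{BN} sketches it as an alternative, appealing to the uniqueness of a form of
weight $4$. Our pole count makes this route work even when $2k>n$ or $2r>m$, in
which case $Q^{m-2r}R^{n-2k}$ is not holomorphic. Proving independence by letting
the group act on a relation goes back to Mahler~\cite{Mah}, and the reduction of
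quasimodular forms by depth is standard~\cite[\S5]{Z08}.

\section{Rankin--Cohen algebras and RRC systems}\label{sec:rc}

\subsection{Standard and canonical brackets}
Algebras in this section are commutative $K$-algebras with unit, graded by
non-negative rational numbers, and $W$ is the derivation that multiplies a
homogeneous element by its degree. For $f,g$ of degrees $k,l$ consider
\begin{equation}\label{eq:br}
[f,g]_\nu=\sum_{a+b=\nu}(-1)^a\binom{\nu+k-1}{b}\binom{\nu+l-1}{a}f_a\,g_b .
\end{equation}
In the terminology of~\cite{Z94}, an algebra $M$ with these brackets is a
\emph{standard} Rankin--Cohen (RC) algebra if $f_a=D^af$ for a derivation $D$ of
degree $2$. It is a \emph{canonical} RC algebra if
\begin{equation}\label{eq:rec}
f_0=f,\qquad f_{a+1}=\partial f_a+a(a+k-1)\Phi f_{a-1}
\end{equation}
for a derivation $\partial$ of degree $2$ and some $\Phi\in M_4$. In both cases
$g_b$ is defined likewise. The relations of $\mathfrak{sl}_2$ will be written
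\begin{equation}\label{eq:sl2}
[\delta,D]=W,\qquad [W,D]=2D,\qquad [W,\delta]=-2\delta .
\end{equation}

The next result is Zagier's \cite[Proposition 1]{Z94}; a proof for rational
degrees by Cohen--Kuznetsov series is in~\cite{Nik}. We use instead the familiar
fact that brackets are lowest weight vectors, and then set a variable equal to
zero.

\begin{proposition}\label{prop:zag}
Given $M,\partial,\Phi$, let $x$ be an indeterminate of degree $2$. Define
derivations of $M[x]$ by $\delta=d/dx$ and
\[
Df=\partial f+kxf\quad(f\in M_k),\qquad Dx=x^2+\Phi .
\]
Then \eqref{eq:sl2} holds, and the standard brackets of $M[x]$ restrict to the
canonical brackets of $M$.
\end{proposition}

\begin{proof}
The derivations $[\delta,D]$ and $W$ agree on $M$ and on $x$. The other two
relations record the degrees of $D$ and $\delta$. By induction,
\begin{equation}\label{eq:low}
\delta D^af=a(a+k-1)D^{a-1}f\qquad(f\in M_k).
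\end{equation}
Apply $\delta$ to the standard bracket of $f,g\in M$. Each product $D^af\,D^bg$
with $a+b=\nu-1$ then occurs twice, with the opposite coefficients
$\pm(a+k)(b+l)\binom{\nu+k-1}{b}\binom{\nu+l-1}{a}$. So the bracket does not
depend on $x$, and we may compute it at $x=0$. For $F\in M[x]$ we have
$(DF)(0)=\partial(F(0))+\Phi\cdot(\delta F)(0)$. By \eqref{eq:low}, the elements
$f_a=(D^af)(0)$ therefore satisfy \eqref{eq:rec}.
\end{proof}

\subsection{The characterization}

\begin{theorem}[{\cite[Theorems 2.1 and 2.2]{BN}}]\label{thm:rc}\leavevmode
\begin{enumerate}
\item If $t_1,\dots,t_d$ satisfy \eqref{eq:rrc}, then $D$ makes
$K[t_1,\dots,t_d]$ a standard RC algebra, in which $K[t_2,\dots,t_d]$ is a
canonical RC subalgebra. All finitely generated canonical RC algebras are of this
form.
\item A finitely generated RC algebra $M$ is canonical exactly when it is an RC
subalgebra of a standard RC algebra $(M[t_1],D)$, with $\deg t_1=2$, that has a
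derivation $\delta$ with kernel $M$ satisfying \eqref{eq:sl2}.
\end{enumerate}
The $t_i$ are not assumed to be algebraically independent.
\end{theorem}

\begin{proof}
(1) By \eqref{eq:rrc}, $D$ is a derivation of degree $2$ of $K[t_1,\dots,t_d]$,
and $\partial=D-t_1W$ preserves $M=K[t_2,\dots,t_d]$. Apply
Proposition~\ref{prop:zag} with $\Phi=p_1$. The substitution $x\mapsto t_1$
commutes with $D$, so the standard brackets restrict to the canonical ones on
$M$. Conversely, if $M$ is canonical, then $x$ and any finite set of homogeneous
generators of $M$ satisfy an RRC system in $M[x]$.

(2) Necessity is Proposition~\ref{prop:zag}. For sufficiency, note that
$\delta Df=kf$ for $f\in M_k$. For reasons of degree, $\epsilon=\delta t_1$ lies
in $M_0$, and $Dt_1\in\alpha t_1^2+Mt_1+M$ for some $\alpha\in M_0$. Applying
$\delta$ to $\delta Dt_1=D\epsilon+2t_1$ gives $\alpha\epsilon^2=\epsilon$. Thus
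$e=\alpha\epsilon$ is idempotent, whence $De=0$. Also $(1-e)\delta=0$, since all
values of $\delta$ are multiples of $\epsilon$. For $y=\alpha t_1$ we get
$\delta y=e$ and $\delta Dy=2y$, and so
\[
\delta(Df-kyf)=(1-e)\,\delta Df=0,\qquad \delta(Dy-y^2)=(1-e)\,\delta Dy=0 .
\]
As $\ker\delta=M$, the element $y$ and homogeneous generators of $M$ satisfy an
RRC system. Now apply (1).
\end{proof}

\section{The system of a hyperbolic triangle}\label{sec:tri}

\subsection{Triangle groups and modular embeddings}
Fix integers $2\le n\le m$ with $1/n+1/m<1$. Let $\mathcal T\subset\HH$ be the
hyperbolic triangle with vertices $e_n,e_m,\infty$ and angles $\pi/n,\pi/m,0$.
The group $\Gamma=\Delta(n,m,\infty)$ is generated by a rotation $S$ about $e_n$
and a translation $T\colon\tau\mapsto\tau+\lambda$. Its Hauptmodul is the
isomorphism
\[
t\colon(\Gamma\backslash\HH)\cup\{\infty\}\longrightarrow\mathbb P^1(\C),
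\qquad t(\infty)=0,\quad t(e_n)=1,\quad t(e_m)=\infty .
\]
Orders are measured in $\tau$ at points of $\HH$, and in
$q=e^{2\pi i\tau/\lambda}$ at $\infty$. A prime denotes $d/d\tau$. If $f$ is
holomorphic at $\infty$, that is, at $q=0$, then $f'(\infty)=0$.

\begin{lemma}\label{lem:liou}
Let $h$ be a $\Gamma$-invariant meromorphic function on $\HH$, holomorphic at
$\infty$ and outside the orbits of $e_n$ and $e_m$. If $\ord_{e_n}h>-n$ and
$\ord_{e_m}h>-m$, then $h$ is constant.
\end{lemma}

\begin{proof}
If $h\ne0$, it is a rational function of $t$, so the two orders are divisible by
$n$ and $m$ respectively. Hence $h$ has no poles.
\end{proof}

Let $\phi=\phi_j\colon\HH\to\HH$ be a component of a modular embedding, with
$\phi_1=\mathrm{Id}$. Thus $\phi$ is holomorphic and
\[
\phi\circ\gamma=\frac{a\phi+b}{c\phi+d}\qquad(\gamma\in\Gamma),
\]
where $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in
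\mathrm{SL}_2(\R)$ is the $j$-th Galois conjugate of $\gamma$. Below, $c$ always
denotes this entry of the conjugate, and $J=J_\gamma=c\phi+d$. The conjugate of
$T$ is a translation by some $\mu\ne0$, and the conjugate of $S$ has $c\ne0$.

As in the hypothesis of \cite[Theorem 3.1]{BN}, we suppose that $\phi$ maps
$\mathcal T$ conformally onto a hyperbolic triangle with corresponding angles
$k\pi/n$, $r\pi/m$, $0$, where $k,r$ are positive integers and $k/n+r/m<1$.
(Remark~\ref{rem:auto} shows how to do without this hypothesis.) Put
\[
N=mn-mk-nr,\qquad \kappa=\frac{N}{2mn},\qquad
D=\frac1{\phi'}\frac{d}{d\tau},\qquad u=\frac{Dt}{t}.
\]

\begin{lemma}\label{lem:ord}
The following functions are holomorphic and non-zero at $\infty$ and outside the
orbits of $e_n,e_m$. At these two points their orders are
\[
\begin{array}{c|cccc}
 &1-t&t'/t&\phi'&u\\ \hline
e_n&n&n-1&k-1&n-k\\
e_m&-m&-1&r-1&-r
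\end{array}
\]
\end{lemma}

\begin{proof}
The claims on $1-t$ and $t'/t$ hold because $t$ has a simple zero at $\infty$ and
ramifies only on the two orbits, with indices $n$ and $m$. By Schwarz reflection,
$\phi$ is locally injective away from the vertices of the tessellation generated
by $\mathcal T$. At $e_n$ and $e_m$ it multiplies angles by $k$ and $r$.

At the cusp we argue as in \cite[Proposition 1.1]{MZ}. The function
$E=\exp(2\pi i\phi/|\mu|)$ is bounded and $T$-invariant, hence holomorphic at
$\infty$. Then so is $\phi'$, a constant multiple of $E'/E$. The value
$\phi'(\infty)$ is the mean of $\phi'$ over a period, namely $\mu/\lambda\neq0$.
Finally, $u=(t'/t)/\phi'$.
\end{proof}

\subsection{Twisted forms of pure weight}
A twisted modular form of pure $j$-th weight $w\in\Q$, or simply a \emph{form},
is a $T$-invariant function $f$, holomorphic on $\HH$ and at $\infty$, such that
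\[
f\circ\gamma=v(\gamma)J^wf\qquad(\gamma\in\Gamma)
\]
for some non-zero constants $v(\gamma)$, which absorb the choice of branch of
$J^w$. We call $v(\gamma)J^w$ its automorphy factor. Invariance under $T$ is the
convention $v(T)=1$ of~\cite{BN}. We have $DJ=c$, and
$(Df)\circ\gamma=J^2D(f\circ\gamma)$ by the chain rule. Hence, for a form
$f\ne0$ of weight $w$,
\begin{equation}\label{eq:log}
u\circ\gamma=J^2u,\qquad \frac{Df}{f}\circ\gamma=J^2\,\frac{Df}{f}+wcJ .
\end{equation}

For $\phi=\mathrm{Id}$, a \emph{quasimodular form} of weight $w\in\Z$ is a
function $f$ with $f(\gamma\tau)=J^wF(\tau,c/J)$ for all $\gamma\in\Gamma$, where
$F(\tau,X)=\sum_{i=0}^sf_i(\tau)X^i$ has holomorphic coefficients of moderate
growth.

\subsection{The main theorem}

\begin{theorem}[{\cite[Theorem 3.1]{BN}}]\label{thm:main}\leavevmode
\begin{enumerate}
\item For a suitable choice of the roots, the functions
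\begin{gather*}
Q=\Bigl(\frac{u^n}{(1-t)^{n-k}}\Bigr)^{1/N},\qquad
R=\Bigl(\frac{u^m}{(1-t)^{r}}\Bigr)^{1/N},\\
P=\frac{D^2t}{2Dt}-\frac{m+r}{2m}\,\frac{Dt}{t-1}
  +\frac{mk+nr}{2mn}\,\frac{Dt}{t(t-1)}
\end{gather*}
are holomorphic on $\HH$ and at $\infty$, satisfy \eqref{eq:sys}, and are
algebraically independent over $\C$.
\item $Q$ and $R$ are forms of weights $2n/N$ and $2m/N$, and $\C[Q,R]$ is the
direct sum of the spaces of forms, taken over all weights and all automorphy
factors. If $\phi=\mathrm{Id}$, every quasimodular form lies in $\C[P,Q,R]$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the functions and the last two equations.}
By Lemma~\ref{lem:ord}, the two radicands are holomorphic on $\HH$ and at
$\infty$. They vanish only on $\Gamma e_m$ and on $\Gamma e_n$ respectively, to
order $N$. So $Q$ and $R$ are holomorphic on $\HH$, with simple zeros on these
orbits and no others. Near $\infty$ they are non-vanishing holomorphic functions
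of $q$, so they are $T$-invariant. By \eqref{eq:log} they are forms of the stated
weights. Choose $\rho$ with $\rho^N=u(\infty)$, and fix the roots by
$Q(\infty)=\rho^n$, $R(\infty)=\rho^m$. Then
\begin{equation}\label{eq:tu}
1-t=Q^{-m}R^n,\qquad u=Q^{-r}R^{n-k},
\end{equation}
because in each identity the two sides have the same $N$-th power and the same
non-zero value at $\infty$.

The form $\Delta=tQ^m=R^n\,t/(1-t)$ has weight $1/\kappa$ and no zeros in $\HH$.
Logarithmic differentiation of $\Delta^N=(Dt)^{mn}t^{-mk-nr}(1-t)^{-m(n-k)}$
shows that the function $P$ of the statement is $\kappa\,D\Delta/\Delta$. Hence
\[
p:=\phi'P=\kappa\,\Delta'/\Delta
\]
is holomorphic on $\HH$ and at $\infty$, and \eqref{eq:log} gives
\begin{equation}\label{eq:P}
P\circ\gamma=J^2P+cJ .
\end{equation}
The two expressions for $\Delta$ yield
\[
\frac P\kappa=m\,\frac{DQ}{Q}+u=n\,\frac{DR}{R}+\frac{u}{1-t}.
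\]
By \eqref{eq:tu}, these are the last two equations of \eqref{eq:sys}. They also
show that $P$ is holomorphic at $\infty$, with $P(\infty)=\kappa u(\infty)$.

\smallskip
\emph{Step 2: the first equation.}
Let $U=u^2/(1-t)=Q^{m-2r}R^{n-2k}$. Differentiating \eqref{eq:P} gives
$(DP)\circ\gamma=J^4DP+2cJ^3P+c^2J^2$. So $\gamma$ multiplies $DP-P^2$ by $J^4$,
as it does $U$, and
\[
h=\frac{DP-P^2}{U}=\frac{p'-p\,\phi''/\phi'-p^2}{(t'/t)^2/(1-t)}
\]
is invariant. The numerator on the right has at most simple poles, all at
elliptic points. The denominator has orders $n-2$ and $m-2$ at $e_n$ and $e_m$.
By Lemma~\ref{lem:liou}, $h=h(\infty)=-\kappa^2$. This is the first equation of
\eqref{eq:sys}.

That equation can be written $P'=pP-\kappa^2\phi'U$. Here $p$ is holomorphic, and
so is $\phi'U$, whose orders at $e_n,e_m$ are $n-k-1\ge0$ and $m-r-1\ge0$. At a
pole of $P$, the left side would have a pole of higher order than the right side.
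Hence $P$ is holomorphic on $\HH$.

\smallskip
\emph{Step 3: independence.}
By \eqref{eq:tu}, $t,u,P$ lie in $\C(P,Q,R)$, so it suffices to prove that they
are algebraically independent. Suppose that $G(t,u,P)=0$ for a polynomial $G$,
and fix a non-elliptic point $\tau$. Evaluation at $\gamma\tau$ gives
\begin{equation}\label{eq:G}
G\bigl(t(\tau),\,J^2u(\tau),\,J^2P(\tau)+cJ\bigr)=0 .
\end{equation}
Take $\gamma=ST^aST^b$ with $a,b\in\Z$. Then $c$ is a non-constant affine
function of $a$ alone, and $J$ is affine in $b$ with slope $\mu c$. So there are
infinitely many values of $c$, each occurring with infinitely many values of $J$,
and \eqref{eq:G} holds for all $(c,J)\in\C^2$. Since $u(\tau)\ne0$, the last two
arguments then take all values in $\C^\times\times\C$. Thus
$G(t(\tau),\cdot,\cdot)=0$, and varying $\tau$ gives $G=0$.

\smallskip
\emph{Step 4: the ring of forms.}
First let $g$ be a form of weight $w$ with no zero in $\HH$ or at $\infty$. By
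\eqref{eq:log} and \eqref{eq:P}, the function
\[
\frac{Dg/g-wP}{u}=\frac{g'/g-wp}{t'/t}
\]
is invariant. The numerator on the right is holomorphic, so the function has
order at least $1-n$ at $e_n$ and vanishes at $e_m$. By Lemma~\ref{lem:liou} it
is zero. Its value at $\infty$ is $-w\kappa$, so $w=0$, and then $g'=0$.

Now let $f\ne0$ be any form. By compactness of the quotient, its zeros lie in
finitely many orbits. Every orbit in $\HH$, and the cusp, is the zero set of one
of the forms
\[
Q,\qquad R,\qquad (t-z)Q^m=(1-z)Q^m-R^n\quad(z\in\C,\ z\ne1),
\]
and their zeros are simple. Dividing $f$ by a product of these leaves a form
without zeros, that is, a constant $C$. Hence
\begin{equation}\label{eq:fact}
f=C\,Q^aR^b\prod_i\bigl((1-z_i)Q^m-R^n\bigr).
\end{equation}
By \eqref{eq:tu}, $Q^m$ and $R^n$ have the same automorphy factor, so every
monomial in the expansion of \eqref{eq:fact} has the factor of $f$. The forms
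with a given factor are thus spanned by the monomials in $Q,R$ with that factor.
All monomials are forms, and they are linearly independent by Step~3. This proves
the direct sum decomposition.

\smallskip
\emph{Step 5: quasimodular forms.}
Let $\phi=\mathrm{Id}$, and let $f$ be quasimodular of weight $w$, with $F$ of
degree $s$ in $X$. Computing $f(\gamma_1\gamma\tau)$ in two ways gives
\[
F(\gamma\tau,X)=J^wF\bigl(\tau,\,c/J+X/J^2\bigr)
\]
for the infinitely many values $X=c_{\gamma_1}/J_{\gamma_1}(\gamma\tau)$, hence
for all $X$. So $f_s\circ\gamma=J^{w-2s}f_s$, and $f_s$, having moderate growth,
is a form. By \eqref{eq:P}, $f-f_sP^s$ is quasimodular with polynomial
$F-f_s\,(P+X)^s$ of smaller degree. Induction on $s$ and Step~4 give
$f\in\C[P,Q,R]$.
\end{proof}

\begin{corollary}[cf.\ \cite{BN}]
The forms of weight $w$, for all automorphy factors together, span a space of
dimension $\#\{(a,b)\in\Z_{\ge0}^2:2na+2mb=wN\}$. For $\phi=\mathrm{Id}$, the
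brackets defined by $d/d\tau$ make $\C[Q,R]$ a canonical RC algebra.
\end{corollary}

\begin{proof}
The monomials of weight $w$ are a basis. For $k=r=1$, \eqref{eq:sys} is an RRC
system, and Theorem~\ref{thm:rc} applies.
\end{proof}

\begin{remark}\label{rem:auto}
The hypothesis on $\phi(\mathcal T)$ served only to locate the zeros of $\phi'$
and to give $N>0$. For an arbitrary modular embedding both facts follow from the
maximum principle. So the theorem of the introduction does not depend on the
construction in~\cite{CW}.

Define $k=1+\ord_{e_n}\phi'$ and $r=1+\ord_{e_m}\phi'$. The cusp argument in
Lemma~\ref{lem:ord} still gives $\phi'(\infty)=\mu/\lambda\neq0$. Hence
$\im\phi\to\infty$ at the cusp, and the number $Z$ of non-elliptic zeros of
$\phi'$ modulo $\Gamma$, counted with multiplicity, is finite. For
$x\in\Gamma\backslash\HH$ with ramification index $n_x\in\{1,n,m\}$, put
$\theta_x=1-(1+\ord_x\phi')/n_x$. With $s=1/t$, consider the invariant function
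\[
H=\frac{|\phi'|}{|s'|\,\im\phi}\prod_x|s-s(x)|^{\theta_x}.
\]
The exponents cancel all zeros and poles. So $\log H+\log\im\phi$ is harmonic on
$\HH$, and $\log H$ is subharmonic. At the cusp,
$H\asymp|s|^{1-k/n-r/m-Z}/\im\phi$. If this exponent were at most $0$, then $H$
would tend to $0$ there. It would then attain a maximum and be a positive
constant, which is absurd. Therefore $Z=0$ and $k/n+r/m<1$.
\end{remark}

\subsection{Examples}
For $\mathrm{SL}_2(\Z)=\Delta(2,3,\infty)$ we have $k=r=N=1$,
$1-t=E_6^2/E_4^3$ and $u=2\pi i\,E_6/E_4$. The solutions are $P=2\pi i\,E_2/12$,
$Q=(2\pi i)^2E_4$, $R=(2\pi i)^3E_6$, and \eqref{eq:sys} is \eqref{eq:ram} with
the derivation rescaled.

For the second component of the embedding of $\Delta(2,5,\infty)$ we have
$(k,r)=(1,2)$ and $N=1$. Then $Q=u^2/(1-t)$, $R=u^5/(1-t)^2$, and
\[
DP=P^2-\frac{Q}{400},\qquad DQ=4PQ-\frac{R}{5Q},\qquad DR=10PR-\frac{Q^3}{2}.
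\]
Here $\phi'$ vanishes at $e_5$, and $DQ$ has a pole there. By Step~2, the
function $P=\Delta'/(20\,\phi'\Delta)$ is nevertheless holomorphic.

\end{document}
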